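\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\biboptions{sort&compress}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\KK}{\mathcal K}
\newcommand{\WW}{\mathcal W}
\newcommand{\DD}{\mathcal D}
\newtheorem{theorem}{Theorem}

\begin{document}
\begin{frontmatter}

\title{Exact Hamiltonian theory of motion of bright solitons and breathers of the focusing nonlinear Schr\"odinger equation along an arbitrary bounded background}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bright soliton (breather) of the focusing NLS equation is placed on an arbitrary smooth bounded wave, which may contain fully developed modulational instability. If the soliton is tall enough or fast enough, in an explicit sense, there are a complex wave number and a frequency with which Stokes's law of motion holds exactly and for all time. This law is Hamiltonian, and for decaying backgrounds its symplectic form is that of the NLS field. On a large-scale background we recover Shaykin's recent theory with error bounds and correct it in two respects. The centre of the envelope is offset from the predicted path by an explicit distance that stays finite as the gradients vanish. The wake is found pointwise, and its phase shift is a local function of the background which is not conserved along fluid particles.
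\end{abstract}

\begin{keyword}
nonlinear Schr\"odinger equation \sep breathers \sep soliton dynamics \sep Darboux transformation \sep Hamiltonian mechanics
\end{keyword}

\end{frontmatter}

\section{Introduction}

A narrow soliton on a wide evolving wave behaves much like a particle, and dispersive hydrodynamics has long sought its equations of motion~\cite{Maiden,Ablowitz}. One route starts from Stokes's observation that the tail of a soliton is a linear wave with an imaginary wave number. Kamchatnov and Shaykin built Hamiltonian theories of one-parameter solitons on it, and the underlying integrals of motion were related to the quasiclassical limit of the Lax pair~\cite{KS,Kam24,Kam25}.

Shaykin~\cite{Shaykin} has extended this approach to the two-parameter solitons of the focusing equation
\begin{equation}\label{nls}
i\psi_t+\tfrac12\psi_{xx}+|\psi|^2\psi=0,
\end{equation}
using the complex wave numbers of~\cite{Sazonov}. For a background with density $\rho$, velocity $u$ and Riemann invariant $r=u/2+i\sqrt\rho$, his law is
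\begin{equation}\label{old}
\dot X_0=\frac{\im\Omega}{\im K},\qquad K=2\sqrt{(q-r)(q-r^*)},\qquad \Omega=K\Bigl(q+\frac u2\Bigr),
\end{equation}
where $\im K>0$ and $q$ is a complex constant. The action, momentum and Hamiltonian are
\begin{equation}\label{oldH}
N=4\im q,\qquad P_0=4\im\int_r^qK\,\dd q',\qquad H_0=4\im\int_r^q\Omega\,\dd q'.
\end{equation}
He also found the total norm of the wake, and proposed that each fluid particle keeps the phase shift it receives from the soliton. The derivation is formal and is supported by simulations. It assumes that the background varies slowly and that modulational instability has not developed.

The rigorous results closest to this problem concern other regimes. Biondini, Li and Mantzavinos~\cite{BLM} found the long-time asymptotics of a soliton that meets a localized disturbance of a plane wave. Mucalica and Pelinovsky~\cite{MP} used a Darboux transformation to place a KdV soliton on a rarefaction wave. Exact velocity fields for interacting KdV solitons are given in~\cite{BCSR}, and effective equations for gray solitons are justified in~\cite{HM}.

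In this work we remove both assumptions of~\cite{Shaykin}. We replace $K$ and $\Omega$ by functions with which the law \eqref{old} and its Hamiltonian form are exact on any smooth bounded background, for an explicit range of $q$ (Theorems~\ref{t1} and~\ref{t2}). We then prove \eqref{old} and \eqref{oldH} in the large-scale limit, with the missing correction to the position (Theorem~\ref{t3}), and determine the wake (Theorem~\ref{t4}).

The algebraic tools are known. They are the Darboux transformation~\cite{MS,KT}, its repetition at one spectral point as in the double commutation method~\cite{Deift}, and the conservation law generated by the Riccati equation~\cite{WSK,HKV}. That B\"acklund transformations are canonical is also an old idea~\cite{KW}.

\section{Equations of motion}

\subsection{Background and linear waves}

The background $\psi$ is a solution of \eqref{nls} for $x\in\mathbb R$, $t\in I$, bounded together with all its derivatives. For Schwartz or smooth periodic initial data one may take $I=\mathbb R$, since the conservation laws bound all Sobolev norms.

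Put $q=\xi+i\eta$ with $\eta>0$. Equation \eqref{nls} is the compatibility condition of the linear system~\cite{ZS}
\begin{equation}\label{lax}
\phi_x=\begin{pmatrix}iq&\psi\\-\psi^*&-iq\end{pmatrix}\phi,\qquad
\phi_t=\begin{pmatrix}B_0&B_1\\B_2&-B_0\end{pmatrix}\phi,
\end{equation}
where $B_0=-iq^2+\frac i2|\psi|^2$, $B_1=-q\psi+\frac i2\psi_x$ and $B_2=q\psi^*+\frac i2\psi^*_x$. Ratios $a=\phi_2/\phi_1$ and $b=\phi_1/\phi_2$ of components of its solutions obey
\begin{equation}\label{ric}
-a_x=2iqa+\psi^*+\psi a^2,\qquad b_x=2iqb+\psi+\psi^*b^2 .
\end{equation}
We call a half-strip $\DD=\{\xi_1<\xi<\xi_2,\ \eta>\eta_1>0\}$ of finite width \emph{regular} if there are $\delta<1$ and $c>0$ such that, for all $q\in\DD$ and $t\in I$, equations \eqref{ric} have solutions on the whole line with
\begin{equation}\label{reg}
|a|,\ |b|\le\delta,\qquad \re(\psi a),\ \re(\psi^*b)\le\eta-c .
\end{equation}
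Let $M=\sup|\psi|$ and $M_1=\sup|\psi_x|$. We prove in \ref{appA} that every $q$ with
\begin{equation}\label{crit}
\eta>M\qquad\text{or}\qquad 2|q|\eta^2>M(2M\eta+M_1)
\end{equation}
lies in a regular half-strip. A free soliton has amplitude $2\eta$ and velocity $2\xi$, so \eqref{crit} covers tall solitons of any speed and fast solitons of any height. The same appendix shows that $a$ and $b$ are unique, holomorphic in $q$ and smooth in $x,t$, with derivatives bounded in $x$. From now on $q$ lies in a regular half-strip.

Consider the defect $e=b_t-B_1-2B_0b+B_2b^2$. By the compatibility of \eqref{lax} it satisfies $e_x=2(iq+\psi^*b)e$. By \eqref{reg} every nonzero solution of this equation is unbounded as $x\to-\infty$, so $e=0$. In the same way $a_t=B_2-2B_0a-B_1a^2$. Hence \eqref{lax} has solutions $f=f_1(1,a)^T$ and $g=g_2(b,1)^T$, holomorphic in $q$, with
\begin{equation}\label{fg}
\begin{aligned}
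\partial_x\ln f_1&=iq+\psi a,&\qquad \partial_t\ln f_1&=B_0+B_1a,\\
\partial_x\ln g_2&=-iq-\psi^*b,&\qquad \partial_t\ln g_2&=B_2b-B_0 .
\end{aligned}
\end{equation}
The solution $f$ decays exponentially at $+\infty$, and $g$ does so at $-\infty$.

We define a complex phase by $e^{iS}=f_1/g_2$. By \eqref{fg}, its wave number $\KK=S_x$ and frequency $\WW=-S_t$ are
\begin{equation}\label{KW}
\KK=2q-i(\psi a+\psi^*b),\qquad
\WW=q\KK-|\psi|^2-\tfrac12(\psi_xa-\psi_x^*b),
\end{equation}
and they satisfy
\begin{equation}\label{cons}
\KK_t+\WW_x=0,\qquad \im\KK\ge2c .
\end{equation}
Rescaling $g$ adds an arbitrary complex constant to $S$.

\subsection{Motion of solitons}

We use the Darboux transformation in the following form~\cite{MS}. Let $\phi\ne0$ solve \eqref{lax}, and put $\Pi=\phi\phi^\dagger/|\phi|^2$. Then $\tilde\psi$ below is a smooth solution of \eqref{nls}:
\begin{equation}\label{dt}
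\tilde\psi=\psi-4\eta\,\Pi_{12},\qquad |\tilde\psi|^2=|\psi|^2+\partial_x^2\ln|\phi|^2 .
\end{equation}
For each $q'$, the matrix $D(q')=q'-q^*-2i\eta\Pi$ maps solutions of \eqref{lax} for $(\psi,q')$ to solutions for $(\tilde\psi,q')$.

A single transformation alters the background on both sides of the soliton. To keep the prescribed wave $\psi$ on the right, we make two. The first uses $f$ and gives
\[
\psi'=\psi-4\eta a^*/n,\qquad n=1+|a|^2 .
\]
Since $D(q)=2i\eta(1-\Pi)$ annihilates $f$, the derivative of $D(q')f(q')$ at $q'=q$ solves the system for $(\psi',q)$. So does $(1-\Pi)g$. Their sum is
\begin{equation}\label{phi}
\phi'=f+(1-\Pi)(2i\eta f_q+g)=f_1\left[\begin{pmatrix}1\\a\end{pmatrix}+\frac Zn\begin{pmatrix}-a^*\\1\end{pmatrix}\right],
\end{equation}
where $Z=2i\eta a_q+(1-ab)e^{-iS}$. The second transformation uses $\phi'$ and gives the exact solution
\begin{equation}\label{Psi}
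\Psi=\psi-4\eta\,\frac{Z^*-a^{*2}Z+2na^*}{|Z|^2+n^2}.
\end{equation}
Omitting $g$ from \eqref{phi}, that is, putting $Z=2i\eta a_q$ in \eqref{Psi}, gives another exact solution $\psi_w$. This is the background together with the wake.

By \eqref{cons}, $\im S$ increases in $x$ from $-\infty$ to $+\infty$. We can therefore define a real coordinate $X(t)$ and a real phase $\theta(t)$ by
\begin{equation}\label{X}
S(X,t)=-\theta .
\end{equation}
The free constant in $S$ lets us choose their initial values at will. Differentiation of \eqref{X} gives $\KK\dot X-\WW=-\dot\theta$, whose imaginary part determines $\dot X$.

To see that the soliton is located at $X$, note that $a_q$ is bounded by Cauchy's estimate and that $1-\delta^2\le|1-ab|\le2$. The fraction in \eqref{Psi} is Lipschitz in $Z$ and is $O(1/|Z|)$ for large $Z$. Finally, $|e^{-iS}|\ge e^{2c(x-X)}$ for $x\ge X$, and the opposite inequality holds for $x\le X$. This proves the following.

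\begin{theorem}\label{t1}
Let $q$ lie in a regular half-strip; condition \eqref{crit} is sufficient. For any initial values of $X$ and $\theta$, formula \eqref{Psi} gives a solution of \eqref{nls} such that, for all $t\in I$,
\[
|\Psi-\psi|\le Ce^{-2c(x-X)}\quad(x\ge X),\qquad |\Psi-\psi_w|\le Ce^{-2c(X-x)}\quad(x\le X),
\]
with $C$ independent of $x$ and $t$. Its parameters obey exactly
\begin{equation}\label{law}
\dot q=0,\qquad \dot X=V\equiv\frac{\im\WW}{\im\KK},\qquad \dot\theta=\omega\equiv\WW-V\KK,
\end{equation}
where $\KK$ and $\WW$ are taken at $(X,t)$.
\end{theorem}

If $\psi$ decays at infinity, so do $a$, $b$ and $a_q$ (\ref{appA}). As $X\to-\infty$ at fixed time, $\Psi-\psi$ then approaches, uniformly in $x$, the free soliton $-2\eta\sech[2\eta(x-X)]e^{2i\xi(x-X)-i\theta}$. Thus \eqref{Psi} describes the setting of the simulations in~\cite{Shaykin}: a soliton arrives from the left, and $\psi$ is the run without it. A soliton arriving from the right is obtained by reflection.

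\section{Hamiltonian structure}

\subsection{Canonical variables}

As in \eqref{oldH}, we integrate the wave number and the frequency over $q$. A general background has no branch point $r$ to start from, so we start from $i\infty$. Let $J=\im(\psi^*\psi_x)$. Inserting the expansions \eqref{large} in \eqref{KW} gives, as $\eta\to\infty$,
\[
\KK=2q+\frac{|\psi|^2}q+O(\eta^{-2}),\qquad \WW=2q^2+\frac Jq+O(\eta^{-2}),
\]
and these relations may be differentiated in $x$ and $t$. We can therefore define
\begin{equation}\label{ph}
\begin{split}
p&=q^2+|\psi|^2\ln(-iq)-\int_q^{q+i\infty}\Bigl(\KK-2q'-\frac{|\psi|^2}{q'}\Bigr)\dd q',\\
h&=\tfrac23q^3+J\ln(-iq)-\int_q^{q+i\infty}\Bigl(\WW-2q'^2-\frac J{q'}\Bigr)\dd q',
\end{split}
\end{equation}
and, at $x=X$,
\begin{equation}\label{PH}
N=4\eta,\qquad P=4\im p,\qquad H=4\im h .
\end{equation}
Then $p_q=\KK$ and $h_q=\WW$. From \eqref{cons} and $(|\psi|^2)_t+J_x=0$ we get $P_t+H_x=0$, where the subscripts denote derivatives at fixed $q$. Since $\partial P/\partial\xi=4\im\KK>0$, the pair $(P,N)$ can replace $q$ as coordinates on the whole of $\DD$.

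The quantities $V$ and $\omega$ are real, so at fixed $t$
\[
\dd H-V\dd P-\omega\,\dd N=4\im\bigl[(\WW-V\KK-\omega)\,\dd q\bigr]+(H_x-VP_x)\,\dd X .
\]
The first term vanishes by the definition of $\omega$. For $H=H(X,P,N,t)$ this gives
\[
\frac{\partial H}{\partial P}=V,\qquad \frac{\partial H}{\partial N}=\omega,\qquad -\frac{\partial H}{\partial X}=P_t+VP_x .
\]
Along any curve with $\dot X=V$ we have $\dot P=P_t+VP_x+4\im(\KK\dot q)$. The equations $\dot N=0$ and $\dot P=-\partial H/\partial X$ therefore say that $\dot\eta=0$ and $\dot\xi\im\KK=0$, that is, $\dot q=0$. This proves the first part of the next theorem. The second part is proved in \ref{appB}.

\begin{theorem}\label{t2}
The law \eqref{law} is equivalent to Hamilton's equations
\[
\dot X=\frac{\partial H}{\partial P},\qquad \dot P=-\frac{\partial H}{\partial X},\qquad \dot\theta=\frac{\partial H}{\partial N},\qquad \dot N=-\frac{\partial H}{\partial\theta}=0
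\]
with the functions \eqref{PH}. If $\psi$ is a Schwartz function, then on the four-parameter family \eqref{Psi} at fixed time
\begin{equation}\label{symp}
i\int\dd\Psi^*\wedge\dd\Psi\;dx=\dd P\wedge\dd X+\dd N\wedge\dd\theta .
\end{equation}
\end{theorem}

Thus the canonical structure is inherited from the NLS field. For $\psi=0$ we get $H=P^2/2N-N^3/24$, in agreement with~\cite{ZM}. In general $H$ is a nonlocal functional of the background, but by \eqref{cmp} the influence of distant points falls off exponentially.

\subsection{Explicit expressions}\label{sec:ls}

Now let the background depend on a small parameter $\eps$, and put $\ell=\ln^2\eps$. We call it \emph{large-scale at} $(x,t)$ if on $[x-\ell,x+\ell]$ it has the form $\psi=Ae^{i\vartheta}$, with $A=\sqrt\rho$ and $u=\vartheta_x$ satisfying
\begin{equation}\label{ls}
|\partial_x^jA|+|\partial_x^ju|\le C_0\eps^j\quad(0\le j\le5),\qquad \im K\ge\eta/C_0\quad(q\in\DD).
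\end{equation}
The last condition keeps $\DD$ away from the segment $[r^*,r]$, on which the breather is not localized. Outside this interval the wave need not vary slowly. We assume that $\DD$ is regular with $\delta$ and $c$ independent of $\eps$. For small $\eps$ this is automatic if the background is large-scale everywhere (\ref{appA}), and then \eqref{crit} is not needed.

We use the complex angle $\Phi=\alpha+i\beta$ of~\cite{Shaykin}, with $|\alpha|<\pi/2$ and $\beta>0$:
\begin{equation}\label{Phi}
z\equiv q-\frac u2=iA\cos\Phi,\qquad K=2A\sin\Phi,\qquad m\equiv e^{i\Phi}=\frac{iA}{z+K/2}.
\end{equation}
At points where $A=0$, formulas containing $\Phi$ are understood as limits. From \eqref{Phi},
\begin{equation}\label{mid}
\eta=A\cos\alpha\cosh\beta,\qquad Am=i\Bigl(\frac K2-z\Bigr),\qquad |m|^2=\frac{2\eta-\im K}{2\eta+\im K}.
\end{equation}
In particular, $|m|$ is bounded away from $1$.

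For $\hat a=ae^{i\vartheta}$ and $\hat b=be^{-i\vartheta}$, equations \eqref{ric} become
\begin{equation}\label{hat}
-\hat a_x=iK(\hat a-m)+A(\hat a-m)^2,\qquad \hat b_x=iK(\hat b-m)+A(\hat b-m)^2 .
\end{equation}
Define
\[
m_1=\frac{m_x}{iK},\qquad m_2=\frac{\partial_xm_1-Am_1^2}{iK},\qquad m_3=\frac{\partial_xm_2-2Am_1m_2}{iK}.
\]
By \eqref{ls}, $m_j=O(\eps^j\eta^{-j-1})$ uniformly in $\DD$, and each $x$-derivative gains a factor $\eps$. The sums $m\mp m_1+m_2\mp m_3$ solve the two equations \eqref{hat} with residuals $O(\eps^4\eta^{-4})$. The comparison estimate \eqref{cmp} with $\kappa=\eta/(2C_0)$ then gives
\begin{equation}\label{ab}
\begin{split}
\hat a&=m-m_1+m_2-m_3+O(\eps^4\eta^{-5}),\\
\hat b&=m+m_1+m_2+m_3+O(\eps^4\eta^{-5}).
\end{split}
\end{equation}
For fixed $q$ the remainders stay $O(\eps^4)$ after one or two $x$-derivatives, by \eqref{hat}, and after $q$-derivatives, by Cauchy's estimate.

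In these variables \eqref{KW} reads
\[
\KK=2q-iA(\hat a+\hat b),\qquad \WW=\Bigl(q+\frac u2\Bigr)(\KK-u)+\frac{u^2}2-\rho+\frac{A_x}2(\hat b-\hat a).
\]
The odd orders cancel, and we obtain
\begin{equation}\label{exp}
\begin{split}
\KK&=u+K-2iAm_2+O(\eps^4\eta^{-5}),\\
\WW&=\frac{u^2}2-\rho+\Omega-iA(2q+u)m_2+A_xm_1+O(\eps^4\eta^{-4}).
\end{split}
\end{equation}
So $V=\im\Omega/\im K+O(\eps^2)$, with no first-order term, and \eqref{exp} gives the second-order term explicitly.

For the momentum and the energy we use
\[
\int_r^qK\,\dd q'=\frac{zK}2+\rho\ln\frac{z+K/2}{iA},\qquad \int_r^q\Omega\,\dd q'=\frac{K^3}{12}+u\int_r^qK\,\dd q' .
\]
Add $uq$ to the first integral and $(u^2/2-\rho)q$ to the second. As $\eta\to\infty$ the results equal $q^2+\rho\ln(-iq)$ and $\frac23q^3+\rho u\ln(-iq)$, up to real constants and $o(1)$. Comparison with \eqref{ph} shows that $P-P_0-Nu$ and $H-H_0-N(u^2/2-\rho)$ vanish as $\eta\to\infty$. By \eqref{exp} their $\eta$-derivatives are $O(\eps^2\eta^{-2})$. Hence
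\begin{equation}\label{PHls}
P=P_0+Nu+O(\eps^2),\qquad H=H_0+N\Bigl(\frac{u^2}2-\rho\Bigr)+O(\eps^2).
\end{equation}
The terms proportional to $N$ are absent from \eqref{oldH} because the phase in~\cite{Shaykin} is counted from that of the background.

We turn to the shape of the soliton. Multiplying $\psi$ by a constant phase factor, we may take $\vartheta=0$ at the point considered. With $\tau=2i\eta a_q/n$, formula \eqref{phi} reads
\[
\frac{\phi'}{g_2}=e^{iS}\begin{pmatrix}1-a^*\tau\\a+\tau\end{pmatrix}+\frac{1-ab}n\begin{pmatrix}-a^*\\1\end{pmatrix}.
\]
The matrix acting here on $(e^{iS},1)^T$ is bounded and has determinant $1-ab$. Replacing $a,b$ by $m$ and $a_q$ by $m_q=-2m/K$ therefore changes $\Psi$ by $O(\eps)$, uniformly in $S$. After this replacement $\psi'=-Ae^{-2i\alpha}$ and $\tau=-ie^{i\alpha}\cos\alpha/\sin\Phi$, so that
\[
1-m^*\tau=\frac{ie^{-i\alpha}\cosh\beta}{\sin\Phi},\quad m+\tau=-\frac{ime^{i\alpha}\cosh\beta}{\sin\Phi},\quad \frac{1-m^2}n=-\frac{ie^{i\alpha}\sin\Phi}{\cosh\beta}.
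\]
Thus $\phi'$ is proportional to $\bigl(-e^{-2i\alpha}(G+m),\,1+mG\bigr)^T$, where, with $\vartheta$ restored,
\begin{equation}\label{G}
G\equiv e^{-\zeta+i\chi}=e^{i(S-\vartheta)}\,\frac{\cosh^2\beta}{\sin^2\Phi}
\end{equation}
and $\zeta,\chi$ are real. We substitute this vector in \eqref{dt} and use
\[
\frac{(G+m)(1+mG)^*}{|G+m|^2+|1+mG|^2}=\frac{\cosh(\beta+i\chi)+\cosh(\zeta+i\alpha)}{2(\cosh\beta\cosh\zeta+\cos\alpha\cos\chi)} .
\]
The result is the Tajiri--Watanabe breather~\cite{TW} with local parameters:
\begin{equation}\label{TW}
\Psi=\psi e^{-2i\alpha}\,\frac{\cosh\beta\cosh(\zeta+2i\alpha)+\cos\alpha\cosh(2\beta+i\chi)}{\cosh\beta\cosh\zeta+\cos\alpha\cos\chi}+O(\eps).
\end{equation}

The centre $x_s$ of its envelope is the zero of $\zeta$. Suppose that the background is large-scale for $|x-X|\le\ell$. There $\zeta_x=\im K+O(\eps)$, and by \eqref{G} we have $\zeta(X)=-\ln(\cosh^2\beta/|\sin\Phi|^2)$. Since $2A\cosh\beta=|q-r|+|q-r^*|$, it follows that $x_s=X+\Delta+O(\eps)$ with
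\begin{equation}\label{Delta}
\Delta=\frac1{\im K}\,\ln\frac{\bigl(|q-r|+|q-r^*|\bigr)^2}{4\,|q-r|\,|q-r^*|}.
\end{equation}
Finally, if $X_0$ solves \eqref{old}, then $|\dot X-\dot X_0|\le C\eps|X-X_0|+C\eps^2$ as long as $|X-X_0|\le1$. Gronwall's inequality completes the proof of the following theorem.

\begin{theorem}\label{t3}
Formulas \eqref{exp}, \eqref{PHls} and \eqref{TW} hold wherever the background is large-scale. Suppose that it is large-scale for $|x-X(t)|\le\ell$, $0\le t\le T/\eps$, with $T$ fixed. Let $X_0$ solve \eqref{old} with $X_0(0)=X(0)$. Then on this time interval
\[
X=X_0+O(\eps^2t),\qquad x_s=X_0+\Delta(X_0,t)+O(\eps).
\]
\end{theorem}

The offset $\Delta$ is zero on a zero background and positive otherwise. For a soliton that enters a hump, \eqref{old} alone therefore misses the centre by a distance that does not tend to zero with $\eps$. With $\Delta$ included, the error is $O(\eps)$ over times of order $1/\eps$.

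\subsection{Norm and wake}

Applying the second formula of \eqref{dt} twice gives
\[
|\Psi|^2=|\psi|^2+\partial_x^2\ln\mathcal T,\qquad \mathcal T=|f_1|^4(n^2+|Z|^2).
\]
The same holds for $\psi_w$ with $\mathcal T_w=|f_1|^4(n^2+4\eta^2|a_q|^2)$. We have $f_1^2Z=\det(f,g)+2i\eta a_qf_1^2$, and the Wronskian $\det(f,g)$ is a nonzero constant. Hence $\partial_x\ln\mathcal T\to0$ at $+\infty$. At $-\infty$ the factor $e^{-iS}$ decays, so $\partial_x\ln(\mathcal T/\mathcal T_w)\to0$. Put
\begin{equation}\label{calN}
\mathcal N=-\partial_x\ln\mathcal T_w=4\eta-4\re(\psi a)-\partial_x\ln\bigl(n^2+4\eta^2|a_q|^2\bigr).
\end{equation}
The norm of the soliton, measured on each side from the adjacent background, is then
\[
N_s\equiv\int_{-\infty}^X\bigl(|\Psi|^2-|\psi_w|^2\bigr)dx+\int_X^\infty\bigl(|\Psi|^2-|\psi|^2\bigr)dx=\mathcal N(X,t).
\]
For a decaying background $\mathcal N\to N$ as $x\to-\infty$. In the large-scale case we insert \eqref{mid} and \eqref{ab} in \eqref{calN}, and let $\zeta\to-\infty$ in \eqref{TW}. Together these facts give the following.

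\begin{theorem}\label{t4}
Under the assumptions of Theorem~\ref{t1}, the soliton has norm $N_s=\mathcal N(X,t)$ and the wake has density $|\psi_w|^2-|\psi|^2=-\partial_x\mathcal N$. If $\psi$ decays, the norm of the wake in $x<X$ is exactly $N-N_s$. Wherever the background is large-scale, $\mathcal N=2\im K+O(\eps)$ and
\begin{equation}\label{wake}
|\psi_w|^2-|\psi|^2=-2\,\partial_x\im K+O(\eps^2),\qquad \psi_w=\psi\,e^{-4i\alpha(x,t)}+O(\eps).
\end{equation}
\end{theorem}

The angle $\alpha$ in \eqref{wake} is computed from the background at the point and time of observation. In~\cite{Shaykin} it is instead frozen, for each fluid particle, at the moment when the soliton passes. To compare the two rules, let $d/dt=\partial_t+u\partial_x$. The dispersionless equations $\rho_t+(\rho u)_x=0$ and $u_t+uu_x=\rho_x$ say that $dA/dt=Az_x$ and $dz/dt=-AA_x$. Differentiating $\cos\Phi=z/(iA)$ gives $d\Phi/dt=-iK_x/2$, so
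\begin{equation}\label{drift}
(\partial_t+u\partial_x)(4\alpha)=2\,\partial_x\im K .
\end{equation}
The phase shift $-4\alpha$ of a particle thus changes at a rate equal to the density of the wake. The change is small for a fast soliton, since $\im K\to2\eta$ as $|\xi|\to\infty$. For fixed $q$, however, it need not vanish as $\eps\to0$.

To confirm this, take $\psi(x,0)=2+\cos\eps x$. For analytic periodic data, G\'erard's theorem~\cite{Gerard} gives $T>0$ such that the WKB expansion is valid, with all derivatives, for $0\le t\le T/\eps$. For small $T$ the background therefore obeys the derivative bounds in \eqref{ls}, and $\rho,u$ converge in the variables $\eps x,\eps t$ to the dispersionless solution. Start a soliton with $\xi>0$ and $\eta>4$ at $X=0$; it moves to the right. By symmetry the particle at $x=0$ stays there. Its density grows, because initially $\rho_t=0$ and $\rho_{tt}=-\rho\rho_{xx}>0$. At this point
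\[
\cos\alpha=\frac{2\eta}{|q-i\sqrt\rho|+|q+i\sqrt\rho|}
\]
is strictly decreasing in $\rho$. By \eqref{wake}, the phase shift of this particle changes after the passage by an amount that has a nonzero limit as $\eps\to0$.

\section{Examples of motion}

First let a soliton meet the Peregrine wave~\cite{Peregrine},
\[
\psi=e^{it}\left[\frac{4(1+2it)}F-1\right],\qquad F=1+4x^2+4t^2 .
\]
This background has no small parameter. Here $M=3$, so the theory applies when $\eta>3$, and for any $\eta$ when $|\xi|$ is large enough.

The Peregrine wave is the transform \eqref{dt} of $e^{it}$ at the spectral point $i$, with $\Pi_{11}-\Pi_{22}=-4x/F$ and $\Pi_{12}=e^{it}[\frac12-(1+2it)/F]$. For the plane wave $e^{it}$ we have $\hat a=\hat b=m=i(R-q)$, where $R=\sqrt{q^2+1}$ and $\im R>0$. The matrix $q+i-2i\Pi$ maps its decaying solutions to $f$ and $g$, which gives
\[
e^{iS}=\mathrm{const}\cdot e^{2iR(x-qt)+it}\;\frac{RF+2im+4i(x+imt)}{RF+2im-4i(x+imt)} .
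\]
The trajectory is the curve on which this expression has modulus one. For $q=i\eta$, put $\mu=\sqrt{\eta^2-1}$, so that $m=\eta-\mu$. Then
\[
4\mu\,(X-X_\infty)=\ln\frac{(\mu F+2m+4X)^2+16m^2t^2}{(\mu F+2m-4X)^2+16m^2t^2},\qquad F=F(X,t).
\]
The coordinate of a breather resting at $X_\infty\ne0$ is pushed away from the rogue wave, and it returns to $X_\infty$ as $t\to+\infty$.

Next let the background be a localized hump in the Schwartz class. At $x=\pm\infty$ we have $\KK=2q$ and $\WW=2q^2$, so \eqref{X} becomes
\[
X=x_0+2\xi t+\frac1{2\eta}\int_{-\infty}^X(2\eta-\im\KK)\,dx
\]
with constant $x_0$. By \eqref{cons}, the same integral over the whole line does not depend on time. Since $|\KK-2q|\le2|\psi|$,
\begin{equation}\label{shift}
\begin{gathered}
|X-x_0-2\xi t-L|\le\frac1\eta\int_X^\infty|\psi|\,dx,\\
L=\frac1{2\eta}\int_{-\infty}^\infty(2\eta-\im\KK)\Big|_{t=0}dx .
\end{gathered}
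\end{equation}
The constant $L$ is the displacement that the inverse scattering method~\cite{ZS} expresses through the transmission coefficient.

Suppose that $\psi(x,0)=A_0(\eps x)$, with $A_0\ge0$ smooth and compactly supported, and that $\xi\ne0$. Then \eqref{exp}, applied at $t=0$ only, lets us replace $\KK$ by $K$ in $L$ with an error $O(\eps)$. Provided that $q$ stays in a regular half-strip, the dispersionless formula therefore gives the displacement after the crossing even if the hump breaks up on the way. Such agreement was observed numerically in~\cite{Shaykin}, Fig.~2.

\section{Conclusion}

Stokes's law for a bright soliton does not require a separation of scales. With the wave number and frequency \eqref{KW} it is exact on any smooth bounded background, and it is generated by the Hamiltonian \eqref{PH}. The theory of~\cite{Shaykin} is the leading term of its gradient expansion, and the velocity, momentum and energy are reproduced with errors of second order.

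The exact solution also supplies two corrections. The centre of the envelope is offset by \eqref{Delta}. The wake is given by the local formulas \eqref{wake}, so its phase shift drifts along fluid particles according to \eqref{drift}.

The results require the regularity condition \eqref{reg}. They do not cover a soliton whose parameter $q$ reaches the spectrum of the background, as in the Akhmediev limit. They describe the four-parameter family \eqref{Psi} attached to each background, and we make no claim about its stability under further perturbations.

\appendix

\section{Estimates for the Riccati equations}\label{appA}

Reflection of $x$ combined with $\psi\leftrightarrow\psi^*$ exchanges the two equations \eqref{ric}, so it is enough to treat $b$.

\emph{Existence under \eqref{crit}.} Bounded solutions are the fixed points of the map
\[
b\mapsto\int_0^\infty e^{2iqs}\,(\psi+\psi^*b^2)(x-s)\,ds .
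\]
Put $\gamma=\min\{M,\ (2M\eta+M_1)/(2|q|)\}$. The term containing $\psi$ alone is at most $\gamma/(2\eta)$, by a direct estimate and by one integration by parts. Condition \eqref{crit} says that $M\gamma<\eta^2$. Set $c=\sqrt{\eta^2-M\gamma}$ and $\delta=\gamma/(\eta+c)$. Then
\[
M\delta=\eta-c,\qquad \frac{\gamma+M\delta^2}{2\eta}=\delta,\qquad \delta\le\frac{\sqrt{M\gamma}}\eta<1 .
\]
The map sends the ball $\sup|b|\le\delta$ into itself and has Lipschitz constant $M\delta/\eta<1$ there. Its fixed point satisfies \eqref{reg}. The ratio $M\gamma/\eta^2$ is continuous in $q$ and decreases with $\eta$, so the constants can be chosen uniformly in a half-strip containing $q$.

\emph{Existence under \eqref{ls} on the whole line.} By \eqref{hat}, it is enough to solve for $e=\hat b-m$ the equation
\[
e(x)=\int_{-\infty}^x\exp\Bigl(i\int_y^xK\,dx'\Bigr)\,(Ae^2-m_x)(y)\,dy .
\]
Since $\im K\ge\eta_1/C_0$ and $m_x=O(\eps)$, the right side is a contraction on a ball of radius $O(\eps)$. By \eqref{mid}, $|m|$ is bounded away from $1$ and $\re(Am)=\eta-\frac12\im K$. Hence \eqref{reg} holds for small $\eps$.

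\emph{Comparison.} Let $a,b$ solve \eqref{ric} with $|a|,|b|\le\delta$. Let $a^\circ,b^\circ$ satisfy \eqref{ric} on $[x-\ell,x+\ell]$ with residuals $\sigma_a,\sigma_b$ added to the right sides. Assume on this interval that
\[
|\sigma_a|,|\sigma_b|\le\sigma,\qquad |a^\circ|,|b^\circ|\le1,\qquad \re(2iq+\psi a^\circ+\psi^*b^\circ)\le-\kappa<0 .
\]
The function $y=(b-b^\circ)/(1-a^\circ b)$ is bounded by $2/(1-\delta)$. Direct differentiation gives
\[
y_x=(2iq+\psi a^\circ+\psi^*b^\circ)\,y-\frac{\sigma_b+yb\,\sigma_a}{1-a^\circ b}.
\]
The last term is at most $3\sigma/(1-\delta)^2$ in modulus. Integrating from $x-\ell$ and using $|b-b^\circ|\le2|y|$, we obtain at the point $x$
\begin{equation}\label{cmp}
|a-a^\circ|,\ |b-b^\circ|\le\frac6{(1-\delta)^2}\Bigl(e^{-\kappa\ell}+\frac\sigma\kappa\Bigr).
\end{equation}

\emph{Uniqueness and smoothness.} Uniqueness is \eqref{cmp} with $\sigma=0$ and $\ell\to\infty$. The linearization $\partial_x-2(iq+\psi^*b)$ is invertible from $C_b^1(\mathbb R)$ to $C_b(\mathbb R)$ by \eqref{reg}. The implicit function theorem gives local branches of solutions, holomorphic in $q$ and smooth in $t$. They satisfy \eqref{reg} with slightly weaker constants, so by uniqueness they coincide with $a$ and $b$. Bounds on the $x$-derivatives follow from \eqref{ric}.

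\emph{Decay.} If $\psi\to0$ at infinity, \eqref{cmp} with $a^\circ=b^\circ=0$ shows that $a,b\to0$ there, uniformly in $q$. By Cauchy's estimate and \eqref{ric}, so do $a_q$, $b_q$, $a_x$ and $a_{qx}$.

\emph{Large $\eta$.} We have
\begin{equation}\label{large}
a=\frac{i\psi^*}{2q}-\frac{\psi_x^*}{4q^2}+O(\eta^{-3}),\qquad b=\frac{i\psi}{2q}+\frac{\psi_x}{4q^2}+O(\eta^{-3}).
\end{equation}
Indeed, the displayed terms leave residuals $O(\eta^{-2})$, and \eqref{cmp} applies with $\kappa=\eta$ and $\ell\to\infty$. By induction, each $x$- or $t$-derivative $e$ of the remainder of $b$ is a bounded solution of $e_x=2(iq+\psi^*b)e+O(\eta^{-2})$. It is therefore $O(\eta^{-3})$ as well.

\section{The symplectic form}\label{appB}

Here $\dd$ acts on the parameters at fixed $x$ and $t$. Consider one transformation \eqref{dt} in which $\psi$, $\phi$ and $q$ may all depend on the parameters. Put
\[
v=\tilde\psi-\psi,\qquad \nu=\Pi_{11}-\Pi_{22},\qquad \mathcal A=\phi^\dagger\dd\phi/|\phi|^2 .
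\]
With $w=\phi_1/\phi_2$, the first equation of \eqref{lax} gives
\begin{align*}
\mathcal A_x&=i\nu\,\dd q-\frac{4\eta\,w^*\dd w}{(1+|w|^2)^2}+\frac{2i\im(w^*\dd\psi)}{1+|w|^2}\\
&=i\nu\,\dd q-\eta\,\dd\nu-\frac i{4\eta}\im(v^*\dd v+2v^*\dd\psi).
\end{align*}
The second form extends by continuity to the zeros of $\phi_2$. It follows that
\[
4\re(q\mathcal A_x)=\im(\tilde\psi^*\dd\tilde\psi-\psi^*\dd\psi)-\dd\bigl[4\xi\eta\nu+\im(\psi^*v)\bigr],
\]
and applying $\dd$ gives
\begin{equation}\label{loc}
i\,\dd\tilde\psi^*\wedge\dd\tilde\psi-i\,\dd\psi^*\wedge\dd\psi=-4\,\partial_x\,\dd\re(q\mathcal A).
\end{equation}

We add the identities \eqref{loc} for the steps $\psi\to\psi'$ and $\psi'\to\Psi$, use $\dd\psi=0$, and integrate over $x$. At each end of the line, each of $f$ and $\phi'$ is a scalar $\lambda$ times a vector that tends to $(1,0)^T$ or $(0,1)^T$ and whose differential tends to zero. Therefore $\dd\re(q\mathcal A)=\re(\dd q\wedge\dd\ln\lambda)+o(1)$.

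For $f$ at both ends, and for $\phi'$ at $-\infty$, we have $\lambda=f_1$. This function is holomorphic in $q$ and independent of $X$ and $\theta$, so these three terms vanish. For $\phi'$ at $+\infty$ we have $\lambda=f_1e^{-iS}$, where $S=-\theta+\int_X^x\KK\,dx'$. Since $\KK$ is holomorphic in $q$,
\[
i\int\dd\Psi^*\wedge\dd\Psi\;dx=-4\im(\dd q\wedge\dd S)=4\im\bigl[\dd q\wedge\bigl(\dd\theta+\KK(X)\,\dd X\bigr)\bigr].
\]
This is \eqref{symp}, because $\dd N=4\im\dd q$ and $\dd P=4\im(\KK\,\dd q)+P_x\,\dd X$.

\end{document}
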